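\documentclass[10pt]{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A Short Proof of the Rellich Type Theorem on the Square Lattice]{A Short Proof of the Rellich Type Theorem on the Square Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary~39A12, Secondary~47A40, 81Q10}
\keywords{Discrete Laplacian, square lattice, Rellich's theorem}

\begin{document}
\baselineskip 14pt

\begin{abstract}
We give an elementary proof of the Rellich type theorem of Isozaki and Morioka for the discrete Laplacian, in all dimensions $d\geq 2$ and at all energies in the interior of the spectrum. It rests on a telescoping sum and Parseval's formula, and needs no analysis on the real or complex Fermi surface.
\end{abstract}

\maketitle

\section{Introduction}

Rellich's theorem \cite{Re43} limits the decay of solutions to the Helmholtz equation. If $\lambda>0$ and
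\begin{equation*}
(-\Delta-\lambda)u=0 \quad \text{outside a ball in } {\bf R}^d,
\end{equation*}
then $u(x)=o(|x|^{-(d-1)/2})$ is possible only when $u$ vanishes outside that ball. This is a basic tool for excluding embedded eigenvalues. Its extensions to other operators with constant coefficients are obtained by dividing the Fourier transform of the source by the symbol (\cite{Tre60}, \cite{Lit66}, \cite{Hor73}). The subject of this paper is its counterpart on the square lattice.

Let $d\geq 2$, and write $m\sim n$ if $m,n\in{\bf Z}^d$ and $|m-n|=1$. We normalize the discrete Laplacian by
\begin{equation*}
(\Delta_{disc}u)(n)=\frac14\sum_{m\sim n}u(m)-\frac d2\,u(n),
\end{equation*}
so that $-\Delta_{disc}$ has spectrum $[0,d]$. We shall prove the following theorem, which is due to Isozaki and Morioka \cite[Theorem 1.1]{IsMo14}.

\begin{theorem}\label{rellich}
Let $0<\lambda<d$ and $R_0>0$. If $u:{\bf Z}^d\to{\bf C}$ satisfies
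\begin{equation}
\big((-\Delta_{disc}-\lambda)u\big)(n)=0 \quad \text{for} \quad |n|>R_0,
\label{S1Equation}
\end{equation}
\begin{equation}
\liminf_{R\to\infty}\frac1R\sum_{|n|<R}|u(n)|^2=0,
\label{S1Decay}
\end{equation}
then $u$ is finitely supported.
\end{theorem}

In \cite{IsMo14}, $u$ is given only for $|n|\geq R_0$, the sum runs over $R_0<|n|<R$, and the full limit is assumed to be zero. That statement follows from Theorem \ref{rellich} on extending $u$ by zero and replacing $R_0$ by $R_0+1$.

For non-integer $\lambda$ and under a stronger decay assumption, the result is implicit in Shaban-Vainberg \cite{ShVa}. The proof in \cite{IsMo14}, which builds on their argument, has three stages. First, a comparison of Besov spaces by semi-classical calculus makes it possible to flatten the Fermi surface locally, and to show that the Fourier series of $(-\Delta_{disc}-\lambda)u$ vanishes on its regular part. Next, this vanishing is continued to the complex Fermi surface, which requires a study of its components. Finally, the division by the symbol is carried out by Hartogs' theorem and the Nullstellensatz. The method extends to other lattices \cite{AIM16}; see also \cite{KuVa}, \cite{Liu} for periodic operators. Vesalainen \cite{Ves} and Ando-Isozaki-Morioka \cite{AIM24} allow perturbations of infinite support, and replace the Nullstellensatz by the Paley-Wiener theorem and a growth estimate. All the proofs of Theorem \ref{rellich} known to us go through the real and then the complex Fermi surface.

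Our proof replaces the three stages by one formula. Cut ${\bf Z}^d$ into the layers $\{n_1=k\}$ and take Fourier series in the other variables. The equation becomes a three-term recurrence in $k$, and $u(k+1,\cdot)-u(k-1,\cdot)$ is expressed by the source and the powers of a characteristic root $z$ with $|z|\leq1$ (Lemma \ref{formula}). Under the condition (\ref{S1Decay}), the same formula holds with $\overline z$ in place of $z$. After subtracting a finitely supported sequence from $u$, the source lies in two adjacent layers, and the comparison of $z$ with $\overline z$ shows that it is zero. The formula then says that $u$ is periodic, hence zero. Since the formula has no denominator, the threshold energies $\lambda\in(0,d)\cap{\bf Z}$ need no separate treatment. Besides Parseval's formula and the Cauchy-Schwarz inequality, we use only that a trigonometric polynomial vanishing on a non-empty open set is zero. The argument does rely on the product structure ${\bf Z}\times{\bf Z}^{d-1}$, and we make no claim about the more general operators in the works cited above.

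Several ingredients have precedents. For square integrable solutions in the continuous case, the idea of taking a partial Fourier transform, showing that the propagating modes vanish and concluding by analyticity goes back to Weder \cite{We88}; see also \cite{BFHT}, \cite{ABFH}. On ${\bf Z}^2$, Ganguly and Liu \cite{GaLi} use the recurrence between layers and its two conjugate roots to exclude $\ell^2$-eigenfunctions for decaying potentials at the center of the spectrum, where both roots always lie on the unit circle. At the other interior energies they combine the recurrence with Carleman estimates. The norm used in \S 3.2, which is $\ell^1$ in one variable and $\ell^2$ in the others, is borrowed from the resolvent estimates of Agmon and H\"ormander (\cite{AgHo}, \cite[Chapter XIV]{HoVol2}), and the cut-off argument is a standard one. The reduction to two layers is ordinary division with remainder. What we add is the observation that, after this reduction, a single formula gives the whole theorem.

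In \S 2, we recall two consequences of Theorem \ref{rellich}. The formula is derived in \S 3, and the theorem is proved in \S 4. These two sections are independent of \S 2.

Our notation is as follows. The standard basis of ${\bf Z}^d$ is $e_1,\cdots,e_d$, and $|n|$ is the Euclidean norm. For a sequence $u$ on ${\bf Z}^d$ and $k\in{\bf Z}$, the sequence $u_k=u(k,\cdot)$ on ${\bf Z}^{d-1}$ is called the $k$-th {\it layer} of $u$. All $\ell^2$-norms are written as $\|\cdot\|$. With ${\bf T}={\bf R}/2\pi{\bf Z}$, the Fourier series
\begin{equation*}
(\mathcal F\varphi)(x)=(2\pi)^{-(d-1)/2}\sum_{n'\in{\bf Z}^{d-1}}\varphi(n')e^{-in'\cdot x},\quad x=(x_2,\cdots,x_d),
\end{equation*}
defines a unitary operator from $\ell^2({\bf Z}^{d-1})$ to $L^2({\bf T}^{d-1})$.

\section{Some consequences of Theorem \ref{rellich}}

Theorem \ref{rellich} yields unique continuation up to the sphere $|n|=R_0$ and the absence of embedded eigenvalues. Both facts are essentially contained in \cite[\S 2]{IsMo14}, where more general exterior domains are also treated.

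\begin{theorem}\label{consequence}
(1) Under the assumptions of Theorem \ref{rellich}, $u(n)=0$ for $|n|\geq R_0$.\\
(2) If $V$ is a finitely supported potential, the operator $-\Delta_{disc}+V$ on $\ell^2({\bf Z}^d)$ has no eigenvalue in $(0,d)$.
\end{theorem}

Proof. Let $u\neq0$ be a solution as in (1), or an eigenfunction with eigenvalue in $(0,d)$. By Theorem \ref{rellich}, its support contains a point $n$ of largest norm. Choose $e\in\{\pm e_1,\cdots,\pm e_d\}$ maximizing $n\cdot e$, and put $p=n+e$. Then $n\cdot(e+e')\geq0$ for all $e'\in\{\pm e_1,\cdots,\pm e_d\}$, so $p$ and all its neighbors other than $n$ have norm greater than $|n|$. Hence $u(p)=0$ and $(\Delta_{disc}u)(p)=u(n)/4\neq0$, that is, the equation fails at $p$. In the case (1), this gives $|n|<|p|\leq R_0$. In the case (2), it is a contradiction. \qed

\section{A formula for the difference of two layers}

\subsection{Finitely supported case}
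Put $L=4(\Delta_{disc}+\lambda)$, i.e.
\begin{equation}
(Lu)(n)=\sum_{m\sim n}u(m)-(2d-4\lambda)u(n).
\label{S3L}
\end{equation}
If $v$ is finitely supported and $g=Lv$, we have
\begin{equation}
\mathcal Fg_k=\mathcal Fv_{k+1}+\mathcal Fv_{k-1}-a\,\mathcal Fv_k,\quad
a(x)=2d-4\lambda-2\sum_{j=2}^d\cos x_j.
\label{S3Recurrence}
\end{equation}
Let $z=z(x)$ be the unique solution of
\begin{equation*}
z+z^{-1}=a(x),\quad |z|\leq1,\quad {\rm Im}\,z\geq0.
\end{equation*}
It is continuous in $x$, and is non-real exactly when $|a(x)|<2$. As $a$ is real, we also have $\overline z+\overline z^{\,-1}=a$.

\begin{lemma}\label{telescope}
Let $v$ be finitely supported and $g=Lv$. For $k\in{\bf Z}$, and for both $\zeta=z$ and $\zeta=\overline z$,
\begin{equation}
\mathcal F(v_{k+1}-v_{k-1})=\sum_{j\geq1}\zeta^j\,\mathcal F(g_{k-j}-g_{k+j}).
\label{S3Finite}
\end{equation}
\end{lemma}

Proof. Put $c_j=\mathcal F(v_{k+j}-v_{k-j})$. By (\ref{S3Recurrence}) and $a=\zeta+\zeta^{-1}$, the $j$-th term of the sum is
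\begin{equation*}
\zeta^j(ac_j-c_{j-1}-c_{j+1})=\zeta^{j-1}(c_j-\zeta c_{j-1})-\zeta^j(c_{j+1}-\zeta c_j).
\end{equation*}
Since $c_0=0$ and $c_j=0$ for large $j$, the sum telescopes to $c_1$. \qed

\subsection{General case}
The condition (\ref{S1Decay}) allows us to pass to the limit in (\ref{S3Finite}).

\begin{lemma}\label{formula}
Suppose that $u$ satisfies (\ref{S1Decay}) and $f=Lu$ is finitely supported. Then $u_{k+1}-u_{k-1}\in\ell^2({\bf Z}^{d-1})$ for every $k\in{\bf Z}$, and for both $\zeta=z$ and $\zeta=\overline z$,
\begin{equation}
\mathcal F(u_{k+1}-u_{k-1})=\sum_{j\geq1}\zeta^j\,\mathcal F(f_{k-j}-f_{k+j}).
\label{S3Formula}
\end{equation}
\end{lemma}

Proof. Let $\chi_R(n)=\max\{0,1-|n|/R\}$, $v^R=\chi_Ru$ and $g^R=Lv^R$. By (\ref{S3L}),
\begin{equation*}
g^R=\chi_Rf+r^R,\quad r^R(n)=\sum_{m\sim n}\big(\chi_R(m)-\chi_R(n)\big)u(m).
\end{equation*}
Each of the $2d$ differences $\chi_R(m)-\chi_R(n)$ is at most $1/R$ in modulus, and is zero unless $|m|,|n|<R+1$. In particular, $r^R$ has at most $2R+3$ non-zero layers. Using the Cauchy-Schwarz inequality twice, we obtain
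\begin{equation*}
\Big(\sum_{j\in{\bf Z}}\|r^R_j\|\Big)^2\leq(2R+3)\|r^R\|^2\leq(2R+3)\frac{4d^2}{R^2}\sum_{|m|<R+1}|u(m)|^2 .
\end{equation*}
By (\ref{S1Decay}), the right-hand side tends to $0$ along some sequence $R\to\infty$. Since $f$ is finitely supported and $\chi_R\to1$ pointwise, we have along this sequence
\begin{equation*}
\sum_{j\in{\bf Z}}\|g^R_j-f_j\|\to0.
\end{equation*}
Now apply Lemma \ref{telescope} to $v^R$. As $|\zeta|\leq1$ and $\mathcal F$ is unitary, the right-hand side of (\ref{S3Finite}) converges to that of (\ref{S3Formula}) in $L^2({\bf T}^{d-1})$. Therefore $v^R_{k+1}-v^R_{k-1}$ converges in $\ell^2({\bf Z}^{d-1})$, necessarily to its pointwise limit $u_{k+1}-u_{k-1}$. This proves (\ref{S3Formula}). \qed

\section{Proof of Theorem \ref{rellich}}

\subsection{Reduction to two layers}

\begin{lemma}\label{twolayers}
For any finitely supported $f$, there is a finitely supported $w$ such that $(f-Lw)_k=0$ for $k\neq0,1$.
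\end{lemma}

Proof. If the only non-zero layer of $v$ is $v_k=\varphi$, then $Lv$ lies in the layers $k-1,k,k+1$, and $(Lv)_{k\pm1}=\varphi$.

Suppose that the highest non-zero layer of $f$ has index $K\geq2$, and take $k=K-1$, $\varphi=f_K$. Subtracting $Lv$ from $f$ removes the layer $K$, and otherwise changes only the layers $K-1$ and $K-2$. Finitely many such steps remove all layers of index $\geq2$. Next, if the lowest non-zero layer has index $K\leq-1$, we remove it in the same way with $k=K+1$, which changes no layer of index $\geq2$. After finitely many steps, only the layers $0$ and $1$ are left. Let $w$ be the sum of the sequences $v$ that have been used. \qed

\subsection{Comparison of the two roots}
Let $u$ satisfy (\ref{S1Equation}) and (\ref{S1Decay}). Then $Lu$ is finitely supported, and we take $w$ for it as in Lemma \ref{twolayers}. The sequence $u-w$ still satisfies (\ref{S1Decay}), and it suffices to show that it is zero. We may thus replace $u$ by $u-w$, so that $f=Lu$ is finitely supported and $f_k=0$ for $k\neq0,1$.

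For $k=1$ and $k=0$, the formula (\ref{S3Formula}) now reads
\begin{equation*}
\mathcal F(u_2-u_0)=\zeta\,\mathcal Ff_0,\quad \mathcal F(u_1-u_{-1})=-\zeta\,\mathcal Ff_1 .
\end{equation*}
The left-hand sides are the same for $\zeta=z$ and $\zeta=\overline z$. Hence
\begin{equation*}
(z-\overline z)\,\mathcal Ff_0=(z-\overline z)\,\mathcal Ff_1=0
\end{equation*}
almost everywhere, so that the trigonometric polynomials $\mathcal Ff_0$ and $\mathcal Ff_1$ vanish on the open set $\{x\in{\bf T}^{d-1}\,;\,|a(x)|<2\}$. This set is not empty, because the range of $a$ is an interval and $0<\lambda<d$ gives
\begin{equation*}
\min a=2-4\lambda<2,\quad \max a=4(d-\lambda)-2>-2 .
\end{equation*}
Therefore $f_0=f_1=0$, i.e. $f=0$.

Using (\ref{S3Formula}) once more, we get $u_{k+1}=u_{k-1}$ for all $k$. For any $n\in{\bf Z}^d$, $u$ is then constant on $n+2{\bf Z}e_1$, and at least $R-|n|-1$ points of this set have norm less than $R$. Consequently,
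\begin{equation*}
|u(n)|^2\leq\liminf_{R\to\infty}\frac1R\sum_{|m|<R}|u(m)|^2=0 .
\end{equation*}
This proves Theorem \ref{rellich}. \qed

\end{document}
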